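\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:1}}
\newtheorem*{thmB}{Theorem \ref{thm:2}}

\title{Locally Free Lattices for Convergent Isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convergent isocrystal on a smooth projective variety over an infinite perfect field has a locally free lattice whenever its rank exceeds the dimension of the variety, and that the same holds for $F$-isocrystals on smooth quasi-projective varieties. This answers, for such isocrystals, a question of Esnault and Shiho.
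\end{abstract}

\maketitle

\section{Introduction and Background}

In their papers \cite{ES1,ES2}, Esnault and Shiho study isocrystals by reducing them modulo $p$. The setting is the following. Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$, and let $X$ be a smooth, geometrically connected variety of dimension $n$ over $k$. An isocrystal on $X$ is a crystal of finite presentation on $X/W$, considered up to isogeny. A \emph{lattice} in an isocrystal $\EE$ is a $p$-torsion free crystal $E$ representing it. The value $E_X$ of a lattice on $X$ is a coherent sheaf with a connection, to which the theories of Chern classes, stability and moduli can be applied.

After inverting $p$, the value of a crystal on a local lifting of $X$ is locally free. Integrally it need not be. Esnault and Shiho ask in the introduction of \cite{ES2} whether the lattice can be chosen locally free. Their vanishing theorem for crystalline Chern classes, and its application to de Jong's conjecture, take such lattices as a hypothesis \cite[Theorems 1.1 and 1.2]{ES2}. In the presence of a Frobenius structure, the question is whether an $F$-isocrystal comes, after a Tate twist, from an $F$-crystal in vector bundles.

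The answer is positive for curves, and for iterated extensions of isocrystals of rank one \cite[Proposition 2.11]{ES1}. Both cases rest on passing to a double dual. This method stops working already for surfaces, since a lifting of a surface has dimension three, and a reflexive sheaf on it may be singular. A second difficulty is that $X$ need not lift to $W$, and that any change of lattice has to respect the connection.

In this paper we construct locally free lattices in all dimensions, with no assumption on the monodromy, on the cotangent bundle of $X$, or on liftability. We write $F$ for the absolute Frobenius. An $F$-isocrystal is an isocrystal with an isomorphism $F^{a*}\EE\cong\EE$ for some $a\geq1$.

\begin{thmA}
Let $k$ be infinite and $X$ quasi-projective, and let $\EE$ be an isocrystal of rank $r>n$. Then $F^{m*}\EE$ has a locally free lattice for all large $m$. In particular, every $F$-isocrystal of rank $r>n$ has a locally free lattice.
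\end{thmA}

\noindent On projective varieties the Frobenius structure can be dispensed with.

\begin{thmB}
Let $k$ be infinite and $X$ projective. Then every convergent isocrystal of rank $r>n$ has a locally free lattice.
\end{thmB}

\noindent For smaller ranks it follows that $\EE\oplus\OO^{\oplus n}$ has a locally free lattice, and over a finite field the theorems hold after a finite extension; see Corollaries \ref{cor:1} and \ref{cor:2}. We do not decide the question for $\EE$ itself when $2\leq r\leq n$, or when $\EE$ is not convergent.

The proof takes place on an auxiliary smooth formal scheme $Y$, on which we change lattices without regard to the connection. Frobenius maps $Y$ into a closed subset $Z$ of dimension $n$, and pulling back by Frobenius sufficiently often turns a lattice that is locally free near $Z$ into a locally free crystal. General elementary modifications produce such a lattice in $\EE\oplus\OO^{\oplus c}$ for large $c$. The main step is to cancel the trivial summands. Theorem \ref{thm:2} follows by applying Theorem \ref{thm:1} to a limit of Frobenius antecedents of $\EE$.

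Several of the ingredients are classical. The formal scheme $Y$ is Ogus's universal $p$-adic enlargement \cite{Og}, and the use of Frobenius as a contraction goes back to Dwork. The bound $r>n$ and the plan of stabilizing and then cancelling come from the work of Serre \cite{Se} and Bass \cite{Ba} on projective modules. General maps between high twists were used to remove singularities of sheaves by de Jong \cite{dJ}, and a similar rank bound appears in Mathur's theorem on extending bundles from curves \cite{Ma}. Our cancellation argument uses reductions of ideals in the sense of Northcott and Rees \cite{NR}.

\section{Crystals and Dilatations}

Until the last corollary, $k$ is infinite and $X$ is quasi-projective. We first recall the facts we need; the references are \cite{BO} and \cite[Section 1]{ES1}.

Let $U\subset X$ be an affine open with a smooth formal lifting $\UU$ over $W$. The functor $E\mapsto E_{\UU}$ identifies crystals on $U$ with coherent sheaves on $\UU$ carrying an integrable, topologically quasi-nilpotent connection \cite[Theorem 6.6]{BO}. Hence crystals form an abelian category, and $E$ is locally free if and only if the sheaves $E_{\UU}$ are. The module $E_{\UU}[1/p]$ is always projective, and its rank is the rank of the isocrystal. Convergent isocrystals form a full subcategory of isocrystals, closed under subquotients, on which $F^*$ is an equivalence (\cite[Corollary 4.10]{Og}, \cite{ES1}).

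Choose a closed embedding of $X$ into an open formal subscheme $P$ of the $p$-adic completion of $\PP^N_W$. Let $I\subset\OO_P$ be its ideal, which contains $p$. Let $\phi:P\to P$ be the lifting of Frobenius that raises the coordinates to the $p$-th power.

\begin{definition}
The \emph{dilatation} $Y$ is the formal spectrum of the $p$-adic completion of $\OO_P[I/p]$. We write $Y_b$ for its reduction modulo $p^b$, and $L$ for the pullback of $\OO(1)$.
\end{definition}

A morphism $T\to P$ from a $p$-torsion free $p$-adic formal scheme with $I\OO_T\subset p\OO_T$ factors uniquely through $Y$. In particular, $\phi$ lifts to an endomorphism of $Y$, also denoted by $\phi$. Locally $I=(p,y_1,\dots,y_c)$, where the $y_i$ are part of a system of \'etale coordinates, and $Y$ is obtained by adjoining the $y_i/p$. Thus $Y$ is smooth over $W$, and $\pi:Y_1\to X$ is a bundle of affine spaces. It follows that $L$ is ample on every $Y_b$.

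For a crystal $E$, let $E_Y$ be the value of $\pi^*E$ on $Y$. Over an affine open $U$ as above, $\pi$ lifts to a smooth morphism $q:Y|_U\to\UU$, and
\begin{equation}\label{eq:local}
E_Y|_U\cong q^*E_{\UU}.
\end{equation}
So $E\mapsto E_Y$ is exact. We also have $(F^*E)_Y=\phi^*E_Y$.

\begin{lem}\label{lem:Z}
The scheme theoretic image $Z$ of $\phi:Y_1\to Y_1$ is finite over $X$.
\end{lem}

\begin{proof}
For $g\in I$, write $\phi^*g=g^p+p\delta(g)$ with $\delta(g)\in\OO_P$. Then
\[
\phi^*(g/p)=p^{p-1}(g/p)^p+\delta(g).
\]
Hence, modulo $p$, the image of $\phi^*$ lies in the subring $\OO_X\subset\pi_*\OO_{Y_1}$. This identifies $\pi_*\OO_Z$ with an $\OO_X$-subalgebra of the finite algebra $F_*\OO_X$.
\end{proof}

The next lemma is what allows us to forget the connection. It will matter in Section 5 that the number of Frobenius pullbacks depends only on $j$.

\begin{lem}\label{lem:frob}
Let $E$ be a crystal, $Y'\subset Y$ an open neighborhood of $Z$, and $\Lambda\subset E_Y|_{Y'}$ a locally free subsheaf containing $p^jE_Y|_{Y'}$, where $j\geq1$. Then $F^{(j+1)*}E$ is isogenous to a locally free crystal.
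\end{lem}

\begin{proof}
Put $m=j+1$. Let $\DD$ and $\DD(1)$ be the completed divided power envelopes of $X$ in $P$ and in $P\times P$. They are $p$-torsion free, as $X$ is smooth. For $g\in I$ we have $\phi^*g\equiv g^p\equiv0$ modulo $p$ on $\DD$. Therefore the composite $\DD\to P\xrightarrow{\phi}P$ factors through a morphism
\[
\rho:\DD\to Y.
\]
If $x,x'$ are the two pullbacks to $\DD(1)$ of a coordinate on $P$, then $x-x'$ has divided powers. So $x^p\equiv x'^p$ modulo $p$, and $x^{p^m}\equiv x'^{p^m}$ modulo $p^m$. The two composites $\DD(1)\rightrightarrows P\xrightarrow{\phi^m}P$ thus agree modulo $p^m$. Dividing elements of $I$ by $p$, we see that the two composites
\[
\DD(1)\rightrightarrows\DD\xrightarrow{\phi^j\rho}Y
\]
agree modulo $p^j$.

Now let $(U,T)$ be an object of the crystalline site. Locally there is a divided power morphism $h:T\to\DD$ extending $U\to X$. The morphism $g=\phi^j\rho h$ has image in $Z\subset Y'$, and we have just seen that its reduction modulo $p^j$ is independent of $h$. It is a divided power morphism, and the induced map $U\to Y_1\to X$ is $F^m$. The crystal property gives an isomorphism
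\[
(F^{m*}E)_T\cong g^*E_Y,
\]
whose reduction modulo $p^j$ depends only on that of $g$.

The sheaf $Q=E_Y|_{Y'}/\Lambda$ is killed by $p^j$. So the sheaves $g^*Q$ and the surjections $(F^{m*}E)_T\to g^*Q$ are independent of $h$ and functorial in $T$. They define a quotient crystal of $F^{m*}E$ killed by $p^j$. Let $E'$ be the kernel. On a local lifting $\UU$, the sheaf $E'_{\UU}$ is the image of $g^*\Lambda\to g^*E_Y$. The kernel of this map is killed by $p^j$, and hence vanishes because $g^*\Lambda$ is locally free. Thus $E'_{\UU}\cong g^*\Lambda$.
\end{proof}

\section{Elementary Modifications}

In this section and the next we work with coherent sheaves on open neighborhoods of $Z$ in $Y$. We shrink these neighborhoods freely, and continue to denote them by $Y$. An \emph{isogeny} is a map whose kernel and cokernel are killed by a power of $p$. Every isogeny has an inverse up to a power of $p$. We say that $G$ is a \emph{sheaf of rank $r$} if each $G_x[1/p]$ is projective of rank $r$ over $\OO_{Y,x}[1/p]$. For a point $x$ of a scheme of finite type over $k$, we write $\dim x$ for the dimension of its closure.

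We will use the following standard form of general position.

\begin{lem}\label{lem:general}
Let $S$ be an integral scheme of finite type over $k$, and let $\sigma_1,\dots,\sigma_M$ be sections of a vector bundle on $S$ which span a subspace of dimension at least $d$ in every fiber. Then the zero locus of a general linear combination of the $\sigma_i$ has dimension at most $\dim S-d$. In particular, it is empty if $d>\dim S$.
\end{lem}

\begin{proof}
The zero locus of the universal linear combination in $S\times\mathbb{A}^M$ has dimension at most $\dim S+M-d$. Now project to $\mathbb{A}^M$.
\end{proof}

Since $k$ is infinite, we may impose finitely many such conditions at once. When the $\sigma_i$ are induced by sections of a sheaf on $Y_b$, we lift the coefficients of the linear combination to $W$.

\begin{lem}\label{lem:pd}
Every sheaf $G$ of rank $r$ is isogenous to a sheaf whose stalks have projective dimension at most one.
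\end{lem}

\begin{proof}
Let $K$ be a perfect complex of Tor amplitude $[a,d]$, with $a\leq0<d$, and suppose that $\mathcal{H}^d(K)$ is killed by $p^b$. Put $K_b=K\otimes^{\mathbf L}\OO_{Y_b}$. Then
\[
\operatorname{Hom}\big(L^{-\nu}|_{Y_b}[-d],K\big)=\mathbb{H}^{d-1}(Y_b,K_b\otimes L^{\nu}),
\]
and the boundary map $\mathcal{H}^{d-1}(K_b)\to\mathcal{H}^d(K)$ is surjective. Cover $Y_b$ by finitely many affine opens of the form $\{s\neq0\}$, with $s$ a section of a power of $L$. A section of $\mathcal{H}^{d-1}(K_b)$ on such an open is a hypercohomology class there, and it extends to $Y_b$ after multiplication by a power of $s$. We obtain a finite sum $T$ of sheaves $L^{-\nu}|_{Y_b}$ and a map $T[-d]\to K$ which is surjective on $\mathcal{H}^d$. Since $T$ has Tor amplitude $[-1,0]$, the cone has Tor amplitude $[\min(a,d-2),d-1]$.

Suppose that all the sheaves $\mathcal{H}^i(K)$ with $i>0$ are killed by a power of $p$. Iterating, we find a map $K\to K'$ whose cone has $p$-power torsion cohomology, where $K'$ has Tor amplitude $[\min(a,-1),0]$.

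As $Y$ is regular, $G$ is perfect. Apply the construction to the derived dual of $G$, and dualize the result. This gives a map $K\to G$ with torsion cone, where $K$ has Tor amplitude in degrees $\geq0$. Apply the construction to $K$. The resulting complex $K'$ has Tor amplitude $[-1,0]$. The sheaf $\mathcal{H}^{-1}(K')$ is torsion and is locally contained in a free sheaf, so it vanishes. Hence $\mathcal{H}^0(K')$ has the required properties.
\end{proof}

Let $G$ be a sheaf of rank $r$ and projective dimension at most one. For $x\in Z$, put
\[
e(x)=\dim_{k(x)}\Tor_1(G_x,k(x)),
\]
and let $t(x)$ be the largest rank of a free direct summand of $G_x$. Thus $G_x$ is free exactly when $e(x)=0$. The function $e$ is upper semicontinuous. The number $t(x)$ is the rank of the pairing $G_x\times G_x^\vee\to k(x)$, so $t$ is lower semicontinuous. The next lemma says that the singularities of $G$ can be removed if its free part is large enough.

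\begin{lem}\label{lem:absorb}
Suppose that
\begin{equation}\label{eq:good}
t(x)\geq\max(e(x),1)+\dim x\qquad\text{for all }x\in Z.
\end{equation}
Then $G$ is isogenous to a vector bundle on a neighborhood of $Z$.
\end{lem}

\begin{proof}
Choose $b\geq1$ such that $p^b$ kills $\mathcal{E}xt^1(G,\OO_Y)$. A local homomorphism $\sigma:G\to\OO_{Y_b}$ induces linear forms
\[
\alpha_x(\sigma):G\otimes k(x)\to k(x),\qquad
\beta_x(\sigma):\Tor_1(G_x,k(x))\to\Tor_1(\OO_{Y_b,x},k(x))=k(x).
\]
As $\sigma$ varies, the forms $\alpha_x(\sigma)$ span a space of dimension at least $t(x)$. Moreover, every linear form occurs as $\beta_x(\sigma)$. To see this, take a minimal resolution
\[
0\to A_1\xrightarrow{\partial}A_0\to G_x\to0.
\]
For any $\chi\in A_1^\vee$, the choice of $b$ gives $\psi\in A_0^\vee$ with $\psi\partial=p^b\chi$. Then $\psi$ defines a map $\sigma$, and $\beta_x(\sigma)$ is the reduction of $\chi$.

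Divide $Z$ into finitely many integral locally closed strata on which $e$ and $t$ are constant. The restriction of $G$ to each stratum is locally free. Choose $\nu$ so that $\mathcal{H}om(G,\OO_{Y_b})\otimes L^\nu$ is globally generated, and let
\[
\sigma:G\to L^\nu|_{Y_b}
\]
be a general linear combination of a finite set of generating sections. On a stratum $S$ we have $t>\dim S$ by \eqref{eq:good}. By Lemma \ref{lem:general}, $\alpha_x(\sigma)\neq0$ for every $x\in Z$, so $\sigma$ is surjective after shrinking $Y$. Furthermore, $\beta_\eta(\sigma)\neq0$ at the generic point $\eta$ of every stratum on which $e>0$.

Let $G'=\ker\sigma$, with invariants $e'$ and $t'$. The long exact sequence for $\Tor$ shows that $G'$ has projective dimension at most one. It also shows that $e'(x)=e(x)-1$ if $\beta_x(\sigma)\neq0$, and $e'(x)=e(x)$ otherwise.

We claim that $t'(x)\geq t(x)-1$. Trivialize $L$ at $x$, let $g_1,\dots,g_t$ be a basis of a free summand of $G_x$, and choose $g\in G_x$ with $\sigma(g)=1$. For suitable scalars $c_i$, the elements $g_i-c_ig$ lie in $G'_x$. Their projections to the free summand are given by the identity matrix minus a matrix of rank at most one. This proves the claim.

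We now check that $G'$ satisfies \eqref{eq:good}. If $e'(x)=0$, then $t'(x)=r\geq t(x)\geq1+\dim x$. If $e'(x)=e(x)-1>0$, the inequality follows from the claim. If $e'(x)=e(x)>0$, then $x$ is not the generic point $\eta$ of its stratum, and
\[
t'(x)\geq t(\eta)-1\geq e(\eta)+\dim\eta-1\geq e'(x)+\dim x.
\]

We may therefore repeat the construction. At each step $e$ does not increase, and if its maximum is positive, the closed set on which it takes that value shrinks strictly. By noetherian induction we reach $e=0$ on $Z$ after finitely many steps.
\end{proof}

\section{Cancellation}

Condition \eqref{eq:good} can always be achieved by adding trivial summands. We now explain how to remove them.

Let $H$ be a vector bundle of rank $r+1$ on $Y$, and let $u$ be a section of $H$. Let $J\subset\OO_Y$ be the image of $u^\vee:H^\vee\to\OO_Y$, and assume that $J$ contains $p^{a_0}$ for some $a_0\geq1$. Then $\coker u$ is a sheaf of rank $r$. Consider the special fiber of the blowup of $J$,
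\[
B=\operatorname{Proj}R\longrightarrow Y_1,\qquad R=\bigoplus_{i\geq0}J^i/pJ^i.
\]
This morphism is surjective, since no power of a stalk of $J$ vanishes. The algebra $R$ is a quotient of $\operatorname{Sym}H^\vee$, so the pullback of $H$ to $B$ has a tautological line subbundle $\ell$. Let $B_Z$ be the preimage of $Z$ in $B$.

\begin{lem}\label{lem:cancel}
If $\dim B_Z<r$, then $\coker u$ is isogenous to a vector bundle on a neighborhood of $Z$.
\end{lem}

\begin{proof}
We will enlarge $\coker u$ by dividing $r$ general sections by powers of $p$, and show that the result satisfies \eqref{eq:good}. The sections are only defined modulo a power of $p$, so the exponents must be fixed first.

\smallskip
\noindent\emph{Step 1: a uniform exponent.}
We claim that there is an integer $a\geq1$ with the following property. Let $x\in Z$ and $s\leq r$. Let $h_1,\dots,h_{r+1}$ be a basis of $H_x$, and write $u=\sum u_ih_i$. If for every $y\in B$ over $x$ the line $\ell_y$ is not contained in the span of $h_1(y),\dots,h_s(y)$, then
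\begin{equation}\label{eq:uniform}
p^a\in(u_{s+1},\dots,u_{r+1}).
\end{equation}

Pull $R$ back to the Grassmannian of $s$-dimensional subspaces of $H|_{Y_1}$, and divide by the ideal generated by the linear forms that vanish on the tautological subbundle. The quotient is generated in degree one, so the supports of its graded pieces form a descending chain of closed sets. Choose $d\geq1$ such that, for every $s$, this chain is constant from degree $d$ on.

The hypothesis says that the fiber of the quotient algebra at the point $\langle h_1(x),\dots,h_s(x)\rangle$ has empty $\operatorname{Proj}$. This fiber therefore vanishes in large degrees, and hence in degree $d$. By Nakayama's lemma,
\[
J_x^d=(u_{s+1},\dots,u_{r+1})J_x^{d-1}.
\]
So $a=a_0d$ has the required property. We put
\[
b_i=(r+1-i)a,\qquad 1\leq i\leq r.
\]

\smallskip
\noindent\emph{Step 2: the sections.}
Choose $\nu$ such that $H\otimes L^\nu$ is globally generated on $Y_{b_1}$. We omit the twist when speaking of fibers. Given sections $v_1,\dots,v_s$ of this sheaf and a point $y\in B_Z$, put
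\[
c_s(y)=s-\dim\langle v_1(y),\dots,v_s(y)\rangle,
\]
and let $\tau_s(y)$ be the largest $i\leq s$ for which $\ell_y,v_1(y),\dots,v_i(y)$ are linearly independent. We construct $v_1,\dots,v_r$ so that, for every $s$,
\begin{equation}\label{eq:flag}
\tau_s(y)\geq1+c_s(y)+\dim y\qquad\text{whenever }\tau_s(y)<s.
\end{equation}

For $s=0$ there is no condition. Suppose that $v_1,\dots,v_s$ have been chosen, with $s<r$. Divide $B_Z$ into integral locally closed strata on which $\tau_s$ and $c_s$ are constant. On each stratum $S$ the chosen sections span a subbundle $V\subset H|_S$. Let $v_{s+1}$ be a general linear combination of generating sections.

Suppose that $\tau_s<s$ on $S$. Then $\tau_{s+1}=\tau_s$ on $S$. We have $c_{s+1}=c_s$, except on the zero locus of $v_{s+1}$ in $H/V$, where $c_{s+1}=c_s+1$. This locus has dimension less than $\dim S$. So \eqref{eq:flag} for $s+1$ follows from \eqref{eq:flag} for $s$ at the generic point of $S$.

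Suppose instead that $\tau_s=s$ on $S$. The bundles $H/(V\oplus\ell)$ and $H/V$ have ranks $r-s$ and $r-s+1$, and $\dim S\leq r-1$. By Lemma \ref{lem:general}, the zero loci of $v_{s+1}$ in these bundles have dimensions at most $s-1$ and $s-2$ respectively. Outside the first locus $\tau_{s+1}=s+1$, and on it $\tau_{s+1}=s$. Outside the second locus $c_{s+1}=0$, and on it $c_{s+1}=1$. So \eqref{eq:flag} holds in this case too.

For $s=r$, the inequality in \eqref{eq:flag} also holds when $\tau_r(y)=r$, since then $c_r(y)=0$ and $\dim y\leq r-1$. The number $c_r(y)$ depends only on the image $x$ of $y$; call it $c(x)$. Let $\tau(x)$ be the minimum of $\tau_r(y)$ over the points $y$ above $x$. Since $\dim y\geq\dim x$, we conclude that
\begin{equation}\label{eq:tau}
\tau(x)\geq1+c(x)+\dim x\qquad\text{for all }x\in Z.
\end{equation}

\smallskip
\noindent\emph{Step 3: the new sheaf.}
Locally, trivialize $L$, lift the $v_i$ to sections of $H$, and set
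\[
G=\Big(H\oplus\bigoplus_{i=1}^r\OO_Yw_i\Big)\Big/\big\langle u,\ p^{b_1}w_1-v_1,\ \dots,\ p^{b_r}w_r-v_r\big\rangle.
\]
Changing the lift of $v_i$ by $p^{b_i}h$ amounts to replacing $w_i$ by $w_i+h$, and changing the trivialization rescales $w_i$. So these sheaves glue to an extension $G$ of $\bigoplus_iL^{-\nu}|_{Y_{b_i}}$ by $\coker u$. In particular, $G$ is isogenous to $\coker u$.

The $r+1$ relations are linearly independent after inverting $p$, so $G$ has projective dimension at most one. Their values at $x$ are $u(x),-v_1(x),\dots,-v_r(x)$. Hence
\begin{equation}\label{eq:e}
e(x)\leq1+c(x).
\end{equation}

It remains to show that $t(x)\geq s$, where $s=\tau(x)$. Complete $v_1,\dots,v_s$ to a basis of $H_x$, and let $v_1^*,\dots,v_s^*$ be the first $s$ members of the dual basis. This basis satisfies the hypothesis of Step 1. By \eqref{eq:uniform}, there is a linear form $\lambda$ on $H_x$ which vanishes on $v_1,\dots,v_s$ and satisfies $\lambda(u)=p^a$. For $j\leq s$ put
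\[
\theta_j=p^{b_j-a}\big(p^av_j^*-v_j^*(u)\lambda\big).
\]
Then $\theta_j(u)=0$, and $\theta_j(v_i)=p^{b_j}\delta_{ij}$ for $i\leq s$. For $i>s$ we have $b_i\leq b_j-a$, so $\theta_j(v_i)$ is divisible by $p^{b_i}$. Therefore $\theta_j$ extends to a linear form on $G_x$, with $\theta_j(w_i)=\delta_{ij}$ for $i\leq s$. Thus $w_1,\dots,w_s$ span a free summand of $G_x$.

Together with \eqref{eq:tau} and \eqref{eq:e}, this shows that $G$ satisfies \eqref{eq:good}. We conclude by Lemma \ref{lem:absorb}.
\end{proof}

\section{The Existence of Locally Free Lattices}

\subsection{Frobenius pullbacks}

The dimension of $Y$ may be much larger than $n$. The bound in the first theorem involves only $n$ because the sections we cancel are horizontal.

\begin{thm}\label{thm:1}
Let $k$ be infinite and $X$ quasi-projective, and let $\EE$ be an isocrystal of rank $r>n$. Then $F^{m*}\EE$ has a locally free lattice for all large $m$. In particular, every $F$-isocrystal of rank $r>n$ has a locally free lattice.
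\end{thm}

\begin{proof}
Call an isocrystal \emph{good} if one of its Frobenius pullbacks has a locally free lattice. All further pullbacks then have one. By Lemma \ref{lem:frob}, the isocrystal represented by a crystal $E$ is good if $E_Y$ is isogenous to a vector bundle near $Z$.

Let $E$ represent $\EE$. By Lemma \ref{lem:pd}, $E_Y$ is isogenous to a sheaf $G$ of projective dimension at most one. For large $c$ the sheaf $G\oplus\OO_Y^{\oplus c}$ satisfies \eqref{eq:good}. By Lemma \ref{lem:absorb}, $\EE\oplus\OO^{\oplus c}$ is good. By descending induction on $c$, it suffices to prove that if $\EE$ has rank $r>n$ and $\EE\oplus\OO$ is good, then $\EE$ is good.

After replacing $\EE$ by a Frobenius pullback, we may assume that $\EE\oplus\OO$ has a locally free lattice $H$. Multiplying the inclusion of the second summand by a power of $p$ gives a morphism of crystals $u:\OO\to H$ whose cokernel represents $\EE$. Since $u$ splits after inverting $p$, the ideal $J$ of the corresponding section of $H_Y$ contains a power of $p$.

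We bound the dimension of $B_Z$ locally on $X$. By \eqref{eq:local}, $J$ is the pullback of an ideal $J_{\UU}$ on $\UU$ under the flat morphism $q$. Hence over $U$ we have
\[
B=B_{\UU}\times_U Y_1|_U,
\]
where $B_{\UU}$ is the special fiber of the blowup of $\operatorname{Spec}\OO(\UU)$ along $J_{\UU}$. This blowup has dimension $n+1$ and is flat over $W$, so $\dim B_{\UU}\leq n$. By Lemma \ref{lem:Z}, the part of $B_Z$ over $U$ is finite over $B_{\UU}$. Thus $\dim B_Z\leq n<r$.

By Lemma \ref{lem:cancel}, $(\coker u)_Y$ is isogenous to a vector bundle near $Z$, so $\EE$ is good. An $F$-isocrystal is isomorphic to arbitrarily high Frobenius pullbacks of itself, which gives the last assertion.
\end{proof}

\subsection{Bounded families}

Assume now that $X$ is projective. A convergent isocrystal can be written as $F^{m*}\EE_m$ for every $m$. Theorem \ref{thm:1} applies to each $\EE_m$, but the number of pullbacks it requires might grow with $m$. To control this we use the crystalline version of Langton's theorem \cite{Lt}, which is due to Esnault and Shiho \cite{ES1}. We include the argument in the form we need.

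\begin{lem}\label{lem:bounded}
For every $r$ there is a bounded family of coherent sheaves on $X$ such that every convergent isocrystal of rank $r$ has a lattice $E$ with $E_X$ in the family.
\end{lem}

\begin{proof}
The class of $E_X$ in $K_0(X)$ does not depend on the lattice. For a convergent isocrystal it therefore lies in the image of $F^{m*}$ for all $m$. Frobenius acts on cycle classes of codimension $i$ by $p^i$, so the Chern classes of $E_X$ are numerically trivial. In particular, $E_X$ has degree zero and has the Hilbert polynomial of $\OO_X^{\oplus r}$.

Next, we find a lattice whose reduction is slope semistable as a sheaf with connection. Start with a reflexive lattice $E^0$, so that $E^0_X$ is torsion free. If $E^i_X$ is not semistable, let $A_i$ be its maximal destabilizing subconnection, put $G_i=E^i_X/A_i$, and put $E^{i+1}=\ker(E^i\to G_i)$. There is an exact sequence
\[
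0\to G_i\to E^{i+1}_X\to A_i\to0.
\]
Suppose the process does not stop. As in \cite[Theorem 2.B.1]{HL}, the pairs $(\mu(A_i),\operatorname{rk}A_i)$ are lexicographically non-increasing, hence eventually constant, and from then on $A_{i+1}\cap G_i=0$. The resulting injections $G_i\to G_{i+1}$ are between torsion free sheaves of the same rank and degree. They form an ascending chain in a common reflexive hull, so they are eventually isomorphisms. After renumbering, we have $E^i=E^{i+1}+p^iE^0$, and multiplication by $p^i$ identifies $G_0$ with $E^i/E^{i+1}$. Hence $\varprojlim E^0/E^i$ is a $p$-torsion free quotient crystal of $E^0$ with reduction $G_0$. Its isocrystal is convergent, while $G_0$ has negative degree. This is a contradiction.

Now let $E_X$ be semistable as a sheaf with connection. A nonzero proper step $A$ of the Harder--Narasimhan filtration of the underlying sheaf has positive slope, so it is not preserved by the connection. This gives a nonzero $\OO_X$-linear map $A\otimes T_X\to E_X/A$. Since a fixed twist of $T_X$ is globally generated, the gaps between consecutive Harder--Narasimhan slopes are bounded in terms of $X$ and its polarization. So $\mu_{\max}(E_X)$ is bounded independently of the isocrystal. By Langer's theorem \cite[Theorem 4.2]{La}, torsion free sheaves with fixed Hilbert polynomial and bounded $\mu_{\max}$ form a bounded family.
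\end{proof}

\subsection{Passing to a limit}

Fix a nonprincipal ultrafilter on the natural numbers. The words ``almost all $m$'' refer to it. Let $\tilde k$ be the corresponding ultrapower of $k$. It is an infinite perfect field, and $W_b(\tilde k)$ is the ultrapower of $W_b(k)$. A tilde over a scheme or formal scheme will denote its base change to $W(\tilde k)$.

Let $T$ be quasi-projective over $W_b(k)$. A coherent sheaf on $\tilde T$, or a morphism of such sheaves, is described by finitely many elements of $W_b(\tilde k)$. Choosing representatives for them, we obtain a sequence of sheaves, or of morphisms, on $T$, defined for almost all $m$. We call this sequence the \emph{spread}. Spreading commutes with pullback and preserves local freeness.

\begin{lem}\label{lem:spread}
Spreading is exact and faithful. If $T$ is projective, it is also full, and the sequences isomorphic to spreads are closed under kernels, cokernels and extensions.
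\end{lem}

\begin{proof}
By the theorem of van den Dries and Schmidt \cite{DS}, the ultrapower of $k[x_1,\dots,x_M]$ is faithfully flat over $\tilde k[x_1,\dots,x_M]$. The same holds with $W_b(k)$ in place of $k$, by the flatness criterion for the nilpotent ideal $(p)$. This gives the first assertion.

For the second, it suffices to show that
\[
\operatorname{Ext}^i_{\tilde T}(G,G')\longrightarrow\big(\text{ultraproduct of the groups }\operatorname{Ext}^i_T(G_m,G'_m)\big)
\]
is bijective for all $i$, where $(G_m)$ and $(G'_m)$ are the spreads of $G$ and $G'$. Resolving $G$ by sums of sheaves $\OO(-\nu)$ reduces this to the corresponding statement for the cohomology of a coherent sheaf on projective space. That statement is clear for the sheaves $\OO(\nu)$. It follows in general by descending induction on $i$, writing the sheaf as a quotient of a sum of these.
\end{proof}

\begin{lem}\label{lem:limit}
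Let $(E_m)$ be a sequence of $p$-torsion free crystals of rank $r$ on the projective variety $X$, whose values on $X$ lie in a bounded family. Then there is a $p$-torsion free crystal $\tilde E$ of rank $r$ on $\tilde X$ such that, for every $b$, the spread of $\tilde E_{\tilde Y}/p^b$ is the sequence $\big((F^{2*}E_m)_Y/p^b\big)$, compatibly in $b$.
\end{lem}

\begin{proof}
Let $\aaa\subset\OO_Y$ be the ideal of $Z$. It contains $p$, and $\phi^*\aaa\subset p\OO_Y$. By Lemma \ref{lem:Z}, the schemes $V(\aaa^b)$ are projective over $W_b(k)$.

We claim that the sequence $\big((E_m)_Y/\aaa^b\big)$ is a spread. The sheaves $(E_m)_X$ have presentations of a fixed shape by sums of line bundles $\OO(-\nu)$, so they form a spread. Since $(E_m)_Y$ is $p$-torsion free and $\pi$ is flat,
\[
\Tor_i^{\OO_Y}\big((E_m)_Y,\aaa^c/\aaa^{c+1}\big)=\Tor_i^{\OO_X}\big((E_m)_X,\aaa^c/\aaa^{c+1}\big).
\]
Computing the right side with the spread of a locally free resolution shows that these sequences are spreads. By induction on $b$, the long exact sequence for $\Tor$ and Lemma \ref{lem:spread} show that $\big(\Tor_i((E_m)_Y,\OO_Y/\aaa^b)\big)$ is a spread for every $i$. The case $i=0$ is the claim. By full faithfulness, the corresponding sheaves fit together, as $b$ varies, to a coherent sheaf $G$ on the formal completion of $\tilde Y$ along $\tilde Z$.

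For $i=1,2$, let $Y(i)$, $Z(i)$ and $\DD(i)$ be the analogues of $Y$, $Z$ and $\DD$ for the diagonal embedding of $X$ in the product of $i+1$ copies of $P$. The projections commute with $\phi$, so they respect the subschemes $Z(i)$, and the infinitesimal neighborhoods of $Z(i)$ are again projective. The crystal structure of $E_m$ identifies the two pullbacks of $(E_m)_Y$ to $Y(1)$, and these identifications satisfy the cocycle condition on $Y(2)$. By full faithfulness, they induce an isomorphism between the two pullbacks of $G$ to the completion of $\tilde Y(1)$ along $\tilde Z(1)$, which also satisfies the cocycle condition.

Since $\phi^*\aaa\subset p\OO_Y$, the morphism $\phi\rho:\tilde\DD\to\tilde Y$ factors through the completion along $\tilde Z$, and likewise for $\tilde\DD(1)$ and $\tilde\DD(2)$. So $(\phi\rho)^*G$ is a finitely presented module on $\tilde\DD$ with a stratification over $\tilde\DD(1)$. By \cite[Theorem 6.6]{BO}, it defines a crystal $\tilde E$ on $\tilde X$.

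The composite of the natural divided power morphism $Y\to\DD$ with $\rho$ is $\phi$. Hence $\tilde E_{\tilde Y}=\phi^{2*}G$, and its reductions have the stated spreads. Since spreading is exact and faithful, multiplication by $p^b$ identifies $\tilde E_{\tilde Y}/p$ with $p^b\tilde E_{\tilde Y}/p^{b+1}\tilde E_{\tilde Y}$ for every $b$. So $\tilde E$ is $p$-torsion free. Its rank is the generic rank of its reduction, which is $r$.
\end{proof}

We can now prove the second theorem.

\begin{thm}\label{thm:2}
Let $k$ be infinite and $X$ projective. Then every convergent isocrystal of rank $r>n$ has a locally free lattice.
\end{thm}

\begin{proof}
Let $\EE$ be such an isocrystal. For each $m$, choose a convergent isocrystal $\EE_m$ with $F^{m*}\EE_m\cong\EE$, and a lattice $E_m$ in it as in Lemma \ref{lem:bounded}. Let $\tilde E$ be the crystal given by Lemma \ref{lem:limit}. By Theorem \ref{thm:1} over $\tilde k$, there are integers $c,j\geq1$ and a vector bundle $\Lambda$ on $\tilde Y$ with
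\[
p^jG\subset\Lambda\subset G,\qquad\text{where }G=(F^{c*}\tilde E)_{\tilde Y}.
\]

Put $G_m=(F^{(c+2)*}E_m)_Y$. The spread of $G/p^{j+1}G$ is the sequence $(G_m/p^{j+1}G_m)$. Spreading the subsheaf $\Lambda/p^{j+1}G$ and taking preimages, we obtain for almost all $m$ a coherent sheaf $\Lambda_m$ with
\[
p^jG_m\subset\Lambda_m\subset G_m.
\]
Since $p\Lambda$ contains $p^{j+1}G$, the sheaf $\Lambda/p\Lambda$ is the cokernel of multiplication by $p$ on $\Lambda/p^{j+1}G$. Its spread is therefore $(\Lambda_m/p\Lambda_m)$. So $\Lambda_m/p\Lambda_m$ is locally free on $Y_1$ for almost all $m$. As $\Lambda_m$ is $p$-torsion free, it is then locally free on $Y$.

By Lemma \ref{lem:frob}, $F^{(c+j+3)*}\EE_m$ has a locally free lattice for almost all $m$. Choose such an $m$ with $m\geq c+j+3$. Pulling the lattice back by the remaining $m-c-j-3$ iterates of Frobenius gives a locally free lattice in $\EE$.
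\end{proof}

We end with two consequences. They apply, for example, to the Gauss--Manin $F$-isocrystals of smooth proper families constructed in \cite{Og}.

\begin{cor}\label{cor:1}
Let $k$ be infinite. Let $\EE$ be a nonzero $F$-isocrystal on a smooth quasi-projective variety of dimension $n$, or a nonzero convergent isocrystal on a smooth projective variety of dimension $n$. Then $\EE\oplus\OO^{\oplus n}$ and $\EE^{\oplus(n+1)}$ have locally free lattices. An $F$-isocrystal of rank greater than $n$ comes, after a Tate twist, from an $F$-crystal in vector bundles.
\end{cor}

\begin{proof}
Both direct sums have rank greater than $n$. If $E$ is a locally free lattice and $\Phi:F^{a*}\EE\to\EE$ is a Frobenius structure, then $p^c\Phi$ maps $F^{a*}E$ into $E$ for all large $c$.
\end{proof}

\begin{cor}\label{cor:2}
If $k$ is finite, the conclusions of Theorems \ref{thm:1} and \ref{thm:2} hold after a finite extension of $k$.
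\end{cor}

\begin{proof}
Apply the theorems over $\bar k$. Let $E$ be a lattice over $k$ in the relevant isocrystal. After rescaling, the locally free lattice over $\bar k$ lies between $p^jE_{\bar k}$ and $E_{\bar k}$ for some $j$. It is determined by a subcrystal of $E_{\bar k}/p^j$. On a finite affine cover, this subcrystal is given by finitely generated horizontal submodules on schemes of finite type over $W_j(\bar k)$. It is therefore defined over a finite extension $k'$ of $k$. Its preimage in $E_{k'}$ is locally free, by faithfully flat descent.
\end{proof}

\end{document}
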